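\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\Roman{enumi}}

\newcommand{\Ri}{\mathbf{R}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\begin{center}
{\Large\bf Local Dirichlet forms and folded weights}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the estimate
\[
|(\varphi_A,S_t\varphi_B)|\leq e^{-d(A;B)^2/(4t)}\|\varphi_A\|_2\|\varphi_B\|_2
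\]
of ter Elst, Robinson, Sikora and Zhu for the semigroup of a local Dirichlet form.
It uses no energy measure, representation theorem, Leibniz rule or chain rule.
The point is that $\ce(e^{-\psi}u,e^{\psi}u)$ does not change when $\psi$ is shifted
by a constant or replaced by $|\psi|$, so $\psi$ can be folded into an arbitrarily
small interval. Short proofs are also given of the two companion theorems, on the
locality of degenerate elliptic forms and on invariant sets.
\end{abstract}

\section{Introduction}\label{S1}

Let $C$ be a bounded measurable function on $\Ri^d$ whose values are real symmetric
positive semi-definite $d\times d$-matrices. The quadratic form
\[
h(u)=\|C^{1/2}\nabla u\|_2^2,\qquad D(h)=W^{1,2}(\Ri^d),
\]
need not be closable. By a result of Simon \cite{Sim}, Theorems~2.1 and~2.2, there is
nevertheless a largest closable form $h_r\leq h$ with the same domain. Its closure
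$h_0$ is called the viscosity form. Ter Elst, Robinson, Sikora and Zhu \cite{ERSZ}
placed $h_0$ in the theory of local Dirichlet forms and then described the
semigroups of such forms by a distance between sets. This note gives simpler proofs
of the three theorems stated in their introduction. Its main contribution is the proof
of the central one, Theorem~\ref{t2} below.

We use the terminology of \cite{BoH}. Thus a Dirichlet form $\ce$ is {\bf local} if
\begin{equation}\label{eloc}
\ce(u,v)=0\quad\mbox{whenever $u,v\in D(\ce)$, $a\in\Ri$ and $(u+a)v=0$.}
\end{equation}
A Dirichlet form on $L_2(\Ri^d)$ is {\bf regular} if it has a core in $C_c(\Ri^d)$
which is uniformly dense in $C_0(\Ri^d)$.

\begin{thm}\label{t1}
The form $h_0$ is a Dirichlet form, and it is regular and local.
\end{thm}

In \cite{ERSZ} locality is deduced from earlier off-diagonal bounds and from
conservation of probability. Vogt \cite{Vog} later showed that $h_r$ is again given by
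a matrix of coefficients. The argument in Section~\ref{S2} is close to his, but stops
short of identifying the coefficients.

The other two theorems concern an arbitrary local Dirichlet form $\ce$ on $L_2(X)$,
where $X$ is a Hausdorff space with a $\sigma$-finite Borel measure $\mu$. Let $H$ be
the associated self-adjoint operator and $S_t=e^{-tH}$. Write $L_{\infty,c}(X)$ for
the bounded functions with compact support. It is understood, as the definitions in
\cite{ERSZ} require, that such a function vanishes almost everywhere off its support.

The distance is defined as follows. For bounded real $\chi,\varphi\in D(\ce)$ put
\[
\ci_\chi(\varphi)=\ce(\chi\varphi,\chi)-\tfrac12\,\ce(\chi^2,\varphi).
\]
Let $D(\ce)_\loc$ consist of the measurable functions which agree on each compact set
with some element of $D(\ce)$. If $\psi\in D(\ce)_\loc$ is bounded and real and
$\varphi\in D(\ce)\cap L_{\infty,c}(X)$ is real, put
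$\widehat\ci_\psi(\varphi)=\ci_\chi(\varphi)$, where $\chi\in D(\ce)$ is bounded, real
and equal to $\psi$ on $\supp\varphi$. By \eqref{eloc}, with $a=0$, neither term of
$\ci_\chi(\varphi)$ depends on the choice of $\chi$. Let $D_0(\ce)$ be the set of those
$\psi$ for which
\begin{equation}\label{eD0}
|\widehat\ci_\psi(\varphi)|\leq\|\varphi\|_1
\quad\mbox{for all real $\varphi\in D(\ce)\cap L_{\infty,c}(X)$.}
\end{equation}
For measurable $A,B\subseteq X$ one then sets
\[
d_\psi(A\,;B)=\essinf_A\psi-\esssup_B\psi,\qquad
d(A\,;B)=\sup_{\psi\in D_0(\ce)}d_\psi(A\,;B).
\]
Since $0\in D_0(\ce)$ one has $d(A\,;B)\in[0,\infty]$.

\begin{thm}\label{t2}
Suppose that $\ce$ is a local Dirichlet form on $L_2(X)$ which has
$D(\ce)\cap L_{\infty,c}(X)$ as a core. Let $A,B\subseteq X$ be measurable. Then
\[
|(\varphi_A,S_t\varphi_B)|\leq e^{-d(A;B)^2/(4t)}\|\varphi_A\|_2\|\varphi_B\|_2
\]
for all $t>0$, $\varphi_A\in L_2(A)$ and $\varphi_B\in L_2(B)$, where $e^{-\infty}=0$.
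\end{thm}

This is Theorem~1.2 of \cite{ERSZ}, without the additional hypothesis
$\one\in D(\ce)_\loc$ made there. The method of Gaffney \cite{Gaf} and Davies
\cite{Dav1} reduces it in a few lines to the inequality
\begin{equation}\label{ekey}
\ce(e^{-\rho\psi}u,e^{\rho\psi}u)\geq-\rho^2\|u\|_2^2\qquad(\psi\in D_0(\ce)),
\end{equation}
and we keep this reduction. The work lies in \eqref{ekey}. In \cite{ERSZ} the left side
is computed from Andersson's representation of a local form by a matrix of Radon
measures (\cite{And}; \cite{BoH}, Theorem~I.5.2.1). The same representation yields a
Leibniz rule, which is needed to show that $e^{\rho\psi}$ preserves $D(\ce)$. Estimates
of the same type appear in \cite{Dav2}, \cite{Stu}, \cite{HiR}, \cite{ArH} and
\cite{HiM}, and all the proofs known to us draw on the differential calculus of local
forms in some version.

In Section~\ref{S3} we do not compute the left side of \eqref{ekey} at all. We write
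\[
\ce(e^{-\theta}u,e^{\theta}u)=\ce(u\cosh\theta)-\ce(u\sinh\theta).
\]
The left side ignores constants added to $\theta$ and, by locality, the right side
ignores the sign of $\theta$. So the range of $\theta$ may be folded in half as often as
we please. Once $\theta$ is uniformly small, a bound for products which uses only the
Markov property gives \eqref{ekey} with the exact constant. That folding a function
preserves its energy is well known. It characterizes locality (\cite{BoH},
Section~I.5.1), and Sasaya \cite{Sas} uses it to construct $p$-energy measures. We know
of no earlier use of it for the weight in \eqref{ekey}.

The bound for products also shortens the proof of the last theorem, which is given in
Section~\ref{S4}.

\begin{thm}\label{t3}
Let $\ce$ be as in Theorem~\ref{t2} and suppose that $\one\in D(\ce)_\loc$. For a
measurable set $A\subseteq X$ the following are equivalent.
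\begin{enumerate}
\item\label{c1} $L_2(A)$ is invariant under $S_t$ for some $t>0$.
\item\label{c2} $L_2(A)$ is invariant under $S_t$ for every $t>0$.
\item\label{c3} $d(A\,;A^c)=\infty$.
\item\label{c4} $d(A\,;A^c)>0$.
\end{enumerate}
\end{thm}

No result of \cite{ERSZ} is used in the proofs, and Sections~\ref{S3} and~\ref{S4} are
independent of Section~\ref{S2}.

\section{The viscosity form}\label{S2}

In this section we prove Theorem~\ref{t1}. We begin with a concrete version of Simon's
construction, as in \cite{Vog}. Abbreviate $\nabla_C=C^{1/2}\nabla$. Let $G$ be the
closure of $\{(u,\nabla_Cu):u\in W^{1,2}\}$ in $L_2\times L_2^d$, let
$N=\{f:(0,f)\in G\}$ and let $\Pi$ be the orthogonal projection of $L_2^d$ onto
$N^\perp$. Setting $Tu=\Pi f$ for $(u,f)\in G$ defines an operator $T$ with graph
$G\cap(L_2\times N^\perp)$. So $T$ is closed, and it commutes with complex conjugation.
For every $u\in D(T)$ there are $u_n\in W^{1,2}$ such that
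\begin{equation}\label{eapp}
u_n\to u\quad\mbox{and}\quad\nabla_Cu_n\to Tu\quad\mbox{in $L_2$.}
\end{equation}

\begin{lemma}\label{l21}
One has $D(h_0)=D(T)$ and $h_0(u)=\|Tu\|_2^2$.
\end{lemma}
\begin{proof}
The form $q(u)=\|Tu\|_2^2$ is closed, and $W^{1,2}$ is a core since \eqref{eapp} gives
$Tu_n=\Pi\nabla_Cu_n\to Tu$. On $W^{1,2}$ one has $q\leq h$, hence $q\leq h_r$.
Conversely, let $u\in W^{1,2}$. The sequence in \eqref{eapp} is Cauchy for $h$ and so for
$h_r$. As $h_r$ is closable, $h_r(u)=\lim h_r(u_n)\leq\lim h(u_n)=q(u)$.
\end{proof}

\begin{lemma}\label{l22}
Let $u\in D(T)$ be real, let $g$ be the indicator of a compact interval $K$, possibly a
single point, and let $F(s)=\int_0^sg$. Then $(F(u),g(u)Tu)\in G$.
\end{lemma}
\begin{proof}
Suppose first that $g$ is instead a bounded continuous real function. Choose the $u_n$ in
\eqref{eapp} real and almost everywhere convergent. Then $F(u_n)\to F(u)$ and
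$\nabla_CF(u_n)=g(u_n)\nabla_Cu_n\to g(u)Tu$ in $L_2$, so the conclusion holds. Now apply
this to $g_k=(1-k\dist(\cdot,K))^+$ and let $k\to\infty$, using dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
It suffices to consider real functions. Lemma~\ref{l22} with $K=[0,1]$ shows that
$0\vee u\wedge1\in D(h_0)$ and $h_0(0\vee u\wedge1)\leq h_0(u)$ for $u\in D(h_0)$. Thus
$h_0$ is a Dirichlet form. It is regular because $C_c^\infty(\Ri^d)$ is dense in the core
$W^{1,2}$, on which $h_0(u)\leq\|C\|_\infty\|\nabla u\|_2^2$.

If $K=\{b\}$ then $F=0$, so $\one_{\{u=b\}}Tu\in N$. But $Tu\perp N$, whence
\[
\int_{\{u=b\}}|Tu|^2=(\one_{\{u=b\}}Tu,Tu)=0.
\]
(The same reasoning is familiar for minimal relaxed gradients; see \cite{AGS},
Section~4.) Now let $(u+a)v=0$. Then $Tu=0$ almost everywhere on $\{u=-a\}$ and $Tv=0$
almost everywhere on $\{v=0\}$. These sets cover $\Ri^d$ up to a null set, so
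$h_0(u,v)=(Tu,Tv)=0$.
\end{proof}

In particular $h_0$ satisfies the hypotheses of Theorems~\ref{t2} and~\ref{t3}, since
$C_c^\infty(\Ri^d)$ is a core.

\section{Off-diagonal bounds}\label{S3}

In this section we prove Theorem~\ref{t2}. Only the following basic properties of a
Dirichlet form are assumed (see \cite{FOT}, Sections~1.3 and~1.4). The operators $S_t$
preserve positivity, and $S_t\one_E\leq1$ if $\mu(E)<\infty$. The real part of $D(\ce)$ is
stable under truncation, and its bounded elements form an algebra. Finally, by the spectral
theorem, the bounded forms
\[
\ce_t(u,v)=t^{-1}(u,(I-S_t)v)
\]
satisfy $\ce_t(u)\uparrow\ce(u)$ as $t\downarrow0$ for all $u\in L_2(X)$, where
$\ce(u)=\infty$ means $u\notin D(\ce)$. Hence $\ce_t(u,v)\to\ce(u,v)$ on $D(\ce)$, and
$\ce$ is lower semicontinuous on $L_2(X)$.

Fix $\psi\in D_0(\ce)$ and put $J=[-\|\psi\|_\infty,\|\psi\|_\infty]$. The first step is
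the bound for products. For $F(s)=s$ it corresponds to Lemma~3.4 of \cite{ERSZ}, which is
derived there from the Leibniz rule. We obtain it from the usual reduction of $\ce_t$ to
finite sums (compare \cite{BoH}, Proposition~I.4.1.1).

\begin{lemma}\label{l31}
Let $F\colon J\to[-M,M]$ have Lipschitz constant at most $L$. If $u\in D(\ce)$ is real
then $F(\psi)u\in D(\ce)$ and
\[
\ce(F(\psi)u)^{1/2}\leq M\,\ce(u)^{1/2}+L\,\|u\|_2.
\]
\end{lemma}
\begin{proof}
Define $\ci^t$ in the same way as $\ci$, with $\ce_t$ in place of $\ce$. We claim that
\begin{equation}\label{edisc}
\ce_t(F(\chi)u)^{1/2}\leq M\,\ce_t(u)^{1/2}+L\,\ci^t_\chi(u^2)^{1/2}
\end{equation}
for all real $u,\chi\in L_2\cap L_\infty$ such that $\chi$ takes values in $J$. By dominated
convergence we may assume that $u=\sum u_i\one_{E_i}$ and $\chi=\sum\chi_i\one_{E_i}$, with
finitely many disjoint sets $E_i$ of finite measure. For real functions of this kind
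\[
\ce_t(f,g)=\sum_{i,j}p_{ij}(f_i-f_j)(g_i-g_j)+\sum_ik_if_ig_i,
\]
where $p_{ij}=p_{ji}=(2t)^{-1}(\one_{E_i},S_t\one_{E_j})\geq0$ and
$k_i=t^{-1}\mu(E_i)-2\sum_jp_{ij}\geq0$. Substitution gives
\[
\ci^t_\chi(u^2)=\sum_{i,j}p_{ij}\,u_j^2(\chi_i-\chi_j)^2+\tfrac12\sum_ik_iu_i^2\chi_i^2 .
\]
The values of $w=F(\chi)u$ satisfy
\[
|w_i-w_j|\leq M|u_i-u_j|+L|u_j|\,|\chi_i-\chi_j|,\qquad|w_i|\leq M|u_i|.
\]
So \eqref{edisc} follows from the triangle inequality in the $\ell_2$-space with weights
$p_{ij}$ and $k_i$.

Now let $u\in D(\ce)\cap L_{\infty,c}(X)$ be real. Choose $\chi\in D(\ce)$ equal to $\psi$ on
$\supp u$ and, by truncation, with values in $J$. Then $F(\chi)u=F(\psi)u$, and
$\ci_\chi(u^2)\leq\|u\|_2^2$ by \eqref{eD0}. Letting $t\downarrow0$ in \eqref{edisc} proves
the lemma for such $u$. These functions are dense in the real part of $D(\ce)$, so the
general case follows by lower semicontinuity.
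\end{proof}

The second step is the folding.

\begin{prop}\label{p32}
If $u\in D(\ce)$ is real and $\rho\geq0$ then
$\ce(e^{-\rho\psi}u,e^{\rho\psi}u)\geq-\rho^2\|u\|_2^2$.
\end{prop}
\begin{proof}
Let $\theta$ be a real Lipschitz function of $\psi$. All the products below lie in $D(\ce)$
by Lemma~\ref{l31}. Put
\[
Q(\theta)=\ce(e^{-\theta}u,e^{\theta}u)=\ce(u\cosh\theta)-\ce(u\sinh\theta).
\]
The first expression shows that $Q(\theta-c)=Q(\theta)$ for $c\in\Ri$. The second shows that
$Q(|\theta|)=Q(\theta)$. Indeed $\cosh$ is even, while $u\sinh|\theta|$ and $u\sinh\theta$
are the sum and the difference of $u\sinh(\theta^+)$ and $u\sinh(\theta^-)$. The last two
functions have product zero, so they are $\ce$-orthogonal by \eqref{eloc}.

Now put $r_n=2^{-n}\rho\|\psi\|_\infty$ and define
\[
\theta_0=\rho\psi,\qquad\theta_{n+1}=|\theta_n|-r_{n+1}.
\]
By induction $Q(\theta_n)=Q(\rho\psi)$, and $\theta_n=F_n(\psi)$ with
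$F_n\colon J\to[-r_n,r_n]$ of Lipschitz constant at most $\rho$. Lemma~\ref{l31}, applied to
$\sinh\circ F_n$, therefore gives
\[
-Q(\rho\psi)\leq\ce(u\sinh\theta_n)
\leq\Big(\ce(u)^{1/2}\sinh r_n+\rho\,\|u\|_2\cosh r_n\Big)^2 .
\]
The right side tends to $\rho^2\|u\|_2^2$ as $n\to\infty$.
\end{proof}

It remains to run the argument of Gaffney and Davies.

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $\psi\in D_0(\ce)$ and $\rho\geq0$. For real $\varphi\in L_2(X)$ put
$u_t=e^{\rho\psi}S_t\varphi$. If $t>0$ then $S_t\varphi\in D(H)$, so $u_t$ and
$e^{\rho\psi}u_t$ belong to $D(\ce)$ by Lemma~\ref{l31}. By Proposition~\ref{p32}
\[
\frac{d}{dt}\|u_t\|_2^2=-2(HS_t\varphi,e^{\rho\psi}u_t)
=-2\,\ce(e^{-\rho\psi}u_t,e^{\rho\psi}u_t)\leq2\rho^2\|u_t\|_2^2 .
\]
Hence $\|e^{\rho\psi}S_t\varphi\|_2\leq e^{\rho^2t}\|e^{\rho\psi}\varphi\|_2$. This extends to
complex $\varphi$ by adding the squared estimates for the real and imaginary parts. We may
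assume that neither $A$ nor $B$ is a null set. Then
\[
|(\varphi_A,S_t\varphi_B)|
\leq e^{\rho^2t}\|e^{-\rho\psi}\varphi_A\|_2\|e^{\rho\psi}\varphi_B\|_2
\leq e^{\rho^2t-\rho\,d_\psi(A;B)}\|\varphi_A\|_2\|\varphi_B\|_2 .
\]
For each $\psi$ with $d_\psi(A\,;B)\geq0$ take $\rho=d_\psi(A\,;B)/(2t)$. The exponent becomes
$-d_\psi(A\,;B)^2/(4t)$, and the theorem follows on letting $d_\psi(A\,;B)$ tend to
$d(A\,;B)$.
\end{proof}

\begin{rem}
Apart from the definition of $\widehat\ci_\psi$, locality was used only for the identity
$Q(|\theta|)=Q(\theta)$. In both places the case $a=0$ of \eqref{eloc} is enough. So
Theorem~\ref{t2} holds for every Dirichlet form with the stated core for which $uv=0$ implies
$\ce(u,v)=0$.
\end{rem}

\section{Separation}\label{S4}

In this section we prove Theorem~\ref{t3}. Let $P$ be multiplication by $\one_A$. Since $S_t$
is self-adjoint, it leaves $L_2(A)$ invariant if and only if it commutes with $P$. The next
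lemma is standard (compare \cite{FOT}, Section~1.6).

\begin{lemma}\label{l41}
The projection $P$ commutes with every $S_t$ if and only if $PD(\ce)\subseteq D(\ce)$ and
$\ce(Pu,v)=\ce(u,Pv)$ for all $u,v\in D(\ce)$.
\end{lemma}
\begin{proof}
If $P$ commutes with every $S_t$ then $\ce_t(Pu)\leq\ce_t(u)$ and $\ce_t(Pu,v)=\ce_t(u,Pv)$,
and we let $t\downarrow0$. Conversely, the stated conditions give
$\ce(Pu,v)=(Hu,Pv)=(PHu,v)$ for $u\in D(H)$ and $v\in D(\ce)$. So $Pu\in D(H)$ and $HPu=PHu$.
Thus $P$ commutes with the resolvent of $H$, and hence with $S_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
The implications \ref{c2}$\Rightarrow$\ref{c1} and \ref{c3}$\Rightarrow$\ref{c4} need no proof.

\ref{c1}$\Rightarrow$\ref{c2}. If $P$ commutes with $S_t$ then it commutes with every
continuous function of $S_t$, in particular with $S_s=(S_t)^{s/t}$ for all $s>0$.

\ref{c2}$\Rightarrow$\ref{c3}. Given a compact set $K$, choose a bounded real $\chi\in D(\ce)$
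with $\chi=1$ on $K$. By Lemma~\ref{l41} the function $P\chi$ lies in $D(\ce)$, and it agrees
with $\one_A$ on $K$. So $\one_A\in D(\ce)_\loc$. If $\varphi\in D(\ce)$ is bounded, real and
supported in $K$ then, by the same lemma,
\[
\widehat\ci_{\one_A}(\varphi)=\ce(P\varphi,P\chi)-\tfrac12\,\ce(P(\chi^2),\varphi)
=\ce(P\varphi,\chi)-\tfrac12\,\ce(\chi^2,P\varphi).
\]
Both terms vanish by \eqref{eloc}, because $(\chi-1)P\varphi=(\chi^2-1)P\varphi=0$. Therefore
$n\one_A\in D_0(\ce)$, and $d(A\,;A^c)\geq n$, for every positive integer $n$.

\ref{c4}$\Rightarrow$\ref{c2}. We may assume that neither $A$ nor $A^c$ is a null set. There is
a $\psi\in D_0(\ce)$ with $\essinf_A\psi>\esssup_{A^c}\psi$. Then $\one_A=F(\psi)$ for a
Lipschitz function $F$, so $PD(\ce)\subseteq D(\ce)$ by Lemma~\ref{l31}. By \eqref{eloc} the
spaces $PD(\ce)$ and $(I-P)D(\ce)$ are $\ce$-orthogonal. Hence
$\ce(Pu,v)=\ce(Pu,Pv)=\ce(u,Pv)$, and Lemma~\ref{l41} applies.
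\end{proof}

\end{document}
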